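\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[text={16cm,22cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\bt}{\tilde\beta}
\newcommand{\Ser}[1]{(\mathrm{S}_{#1})}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
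\newcommand{\lee}{\mathsf{e}}
\newcommand{\lo}{\mathsf{o}}
\DeclareMathOperator{\ext}{ex}
\DeclareMathOperator{\maj}{maj}

\title{Lattices, homology, and the Hammersley-Clifford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We ask which conditions on the support of a discrete distribution can
take the place of positivity in the Hammersley-Clifford theorem.  Kahle
and Sullivant proved that, for binary variables, being a natural
distributive lattice is such a condition.  We remove both restrictions:
for every lattice support, all finite state spaces, and every graph, we
determine exactly which Markov distributions factor.  For arbitrary
supports we bound the failure of the theorem by Betti numbers.  It
follows that the theorem holds on every feasible support that satisfies
Serre's condition $\Ser{\ell+2}$, where $\ell$ is the Leray number of
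the clique complex.  The index $\ell+2$ is optimal for every nonchordal
graph.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_m$ be random variables with finite state spaces
$\calx_1,\dots,\calx_m$.  Their joint distribution is a function $p$ on
$\calx=\calx_1\times\dots\times\calx_m$, with \emph{support}
$\Omega=\{x\in\calx : p(x)>0\}$.  For a subset $A$ of
$[m]=\{1,\dots,m\}$ we write $A^c=[m]\setminus A$,
$x_A=(x_i)_{i\in A}$, and $\Omega_A=\{x_A : x\in\Omega\}$.  Fix a simple
graph $G=([m],E)$ and let $\calc(G)$ be the set of its cliques, the empty
one included.  Two sets of vertices \emph{touch} if they intersect or are
joined by an edge.

\begin{defn}
  The distribution $p$ \emph{factors} according to $G$ if there are
  functions $a_C\ge0$ with
  \[
    p(x)=\prod_{C\in\calc(G)}a_C(x_C)\qquad\text{for all }x\in\calx.
  \]
  It is \emph{globally Markov} if $X_A\ind X_B\mid X_{(A\cup B)^c}$
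  whenever $A$ and $B$ do not touch.  It is \emph{pairwise Markov} if
  this is required only for one-element sets $A$ and $B$.
\end{defn}

The following facts are classical; see \cite{Lauritzen} and \cite{GMS}.

\begin{thm}\label{thm:classical}
  \leavevmode
  \begin{enumerate}
  \item Factoring distributions and their limits are globally Markov.
  \item (Hammersley-Clifford) A pairwise Markov distribution with
    support $\calx$ factors.
  \item All globally Markov distributions factor if and only if $G$ is
    chordal, provided that every variable has at least two states.
  \end{enumerate}
\end{thm}

We say that \emph{the Hammersley-Clifford theorem holds on $\Omega$} if
every pairwise Markov distribution with support $\Omega$ factors.
Moussouris \cite{Moussouris} gave the first supports on which it fails.
It does hold in the presence of a safe symbol, that is, a state that may
be substituted at any site without leaving the support.  For bipartite
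graphs, Chandgotia \cite{Chandgotia} extended this by a folding operation
on supports.  Geiger, Meek, and Sturmfels \cite{GMS} identified the
supports of factoring distributions:

\begin{defn}
  Let $\widehat\Omega=\{x\in\calx : x_C\in\Omega_C\text{ for all }
  C\in\calc(G)\}$.  The set $\Omega$ is \emph{feasible} if
  $\widehat\Omega=\Omega$.
\end{defn}

Feasibility is necessary for factorization, but a globally Markov
distribution with feasible support need not factor.  In 2022 Lauritzen
asked what happens when the support is a lattice (see \cite{KS}).  Kahle
and Sullivant \cite[Theorem~6.1]{KS} proved that the Hammersley-Clifford
theorem holds on every \emph{natural} sublattice of $\{0,1\}^m$, that is,
every sublattice of rank~$m$.  They also gave an unnatural lattice on
which it fails.

Our first results treat all lattices and all finite state spaces.
Theorem~\ref{thm:lattice} is a necessary and sufficient condition for a
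Markov distribution with lattice support to factor.
Theorem~\ref{thm:natural} proves the Hammersley-Clifford theorem, with no
further hypothesis, on a class of supports that contains the natural
lattices, the supports with a safe symbol, and the connected solution
sets of 2-SAT formulas.

Our main result, Theorem~\ref{thm:main}, uses no order on the states.  We
view $\Omega$ as the set of facets of a simplicial complex.  Let $\ell$ be
the Leray number of the clique complex of $G$; it is at most $2$ when $G$
is triangle-free.  If $\Omega$ satisfies Serre's condition
$\Ser{\ell+2}$, then a pairwise Markov distribution with support $\Omega$
factors exactly when $\Omega$ is feasible.  This applies to every graph
when $\Omega$ is Cohen-Macaulay, as natural lattices are.  The proof
bounds the failure of the theorem on an arbitrary support by Betti
numbers (Theorem~\ref{thm:betti}), and for the four-cycle the bound is
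exact.  Both hypotheses are needed.  Feasibility is not automatic for
Cohen-Macaulay supports (Example~\ref{ex:prism}), and there is no
nonchordal graph for which $\Ser{\ell+1}$ suffices
(Theorem~\ref{thm:sharp}).

\section{Background on Lattices and Simplicial Complexes}

A \emph{slice} of $\Omega$ is a nonempty subset obtained by fixing the
values of some (possibly none) of the coordinates.  A subset of $\calx$
is \emph{connected} if any two of its points are joined by a path in the
subset that changes one coordinate at a time.

Whenever we speak of order, each $\calx_i$ is a meet-semilattice, for
instance a chain, and $\calx$ is ordered coordinatewise.  Elements of
$\calx$ with a common upper bound then have a join, which is computed
coordinatewise.  We write $z\lessdot y$ if $y$ covers $z$ in $\Omega$.

\begin{defn}
  A nonempty set $\Omega\subseteq\calx$ is a \emph{semilattice} if it is
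  closed under $\wedge$.  A semilattice is
  \begin{itemize}
  \item a \emph{local lattice} if $y\vee z\in\Omega$ whenever
    $y,z\in\Omega$ have a common upper bound in $\Omega$;
  \item a \emph{lattice} if it is a local lattice with a greatest
    element;
  \item \emph{natural} if $z\lessdot y$ implies that $z$ and $y$ differ
    in only one coordinate.
  \end{itemize}
\end{defn}

For binary lattices that contain $0\dots0$ and $1\dots1$ this is the
notion of naturality in \cite{KS}.

\begin{ex}\label{ex:natural}
  The following sets are natural local lattices.
  \begin{enumerate}
  \item Connected lattices.  If $z\lessdot y$, the coordinatewise map
    $w\mapsto(w\vee z)\wedge y$ sends a path from $z$ to $y$ into
    $\{z,y\}$, so $z$ and $y$ differ in one coordinate.
  \item Nonempty order ideals of $\calx$, or of a natural lattice.  A
    support with a safe symbol is an order ideal of $\calx$ if we put
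    that symbol below all others and leave the others incomparable.
  \item Connected subsets of $\{0,1\}^m$ that are closed under
    coordinatewise majority, as solution sets of 2-SAT formulas are.
    Relabel so that $0\in\Omega$.  Then $y\wedge z=\maj(0,y,z)$, and
    $y\vee z=\maj(w,y,z)$ for any upper bound $w$.  The map in (1) is
    $w\mapsto\maj(w,y,z)$.
  \end{enumerate}
\end{ex}

Let $\Omega$ be a semilattice.  If $x_A\in\Omega_A$, let $\rho_A(x)$ be
the least element of $\Omega$ that agrees with $x$ on $A$.  For
$y\in\Omega$ put
\[
  \cald(y)=\bigl\{\{i : z_i\ne y_i\} : z\lessdot y\bigr\},\qquad
  \ext(y)=\bigl\{i : \{i\}\in\cald(y)\bigr\}.
\]
We say that $A$ \emph{generates} $y$ if $A$ meets every member of
$\cald(y)$.  In a natural semilattice this means $A\supseteq\ext(y)$.

\begin{lemma}\label{lem:rho}
  Let $\Omega$ be a semilattice, $w,y\in\Omega$, and $x_A\in\Omega_A$.
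  \begin{enumerate}
  \item $w\ge\rho_A(x)$ if and only if $w_A\ge x_A$.
  \item $\rho_A(y)=y$ if and only if $A$ generates $y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $w_A\ge x_A$, then $w\wedge\rho_A(x)$ agrees with $x$ on $A$, so it
  equals $\rho_A(x)$.  The converse is clear.  For (2), note that
  $\rho_A(y)<y$ exactly when $\rho_A(y)\le z$ for some $z\lessdot y$.  By
  (1), the last inequality says that $z_A=y_A$.
\end{proof}

Now let $\Omega$ be any nonempty subset of $\calx$.  Its \emph{support
complex} $K=K(\Omega)$ has the faces $\{(i,y_i) : i\in B\}$, where
$B\subseteq[m]$ and $y\in\Omega_B$.  We denote such a face simply by $y$.
Its link $K^y$ is the support complex of the corresponding slice in the
remaining variables, and has dimension $\#B^c-1$.  We write $\bt_j$ for
reduced Betti numbers over $\rr$.

\begin{defn}
  The set $\Omega$ satisfies \emph{Serre's condition $\Ser{r}$} if
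  $\bt_j(K^y)=0$ for all faces $y$, the empty face included, and all
  $j<\min(r-1,\dim K^y)$.  It is \emph{Cohen-Macaulay} if it satisfies
  $\Ser{r}$ for all~$r$.
\end{defn}

We use two standard facts \cite[Section~11]{Bjorner}.  Shellable
complexes are Cohen-Macaulay.  A pure complex in which all links of
positive dimension are connected is connected in codimension one; thus
$\Ser{2}$ implies that all slices are connected.

\begin{prop}\label{prop:CM}
  Natural semilattices are Cohen-Macaulay.
\end{prop}

\begin{proof}
  List the facets $y\in\Omega$ along a linear extension.  The face $y_A$
  lies in no earlier facet exactly when $\rho_A(y)=y$, that is, when
  $A\supseteq\ext(y)$.  So each facet has a unique minimal new face, and
  the list is a shelling.
\end{proof}

For $D\subseteq[m]$ let $\Delta_D$ be the complex of cliques of $G$
contained in $D$, and let $\Delta=\Delta_{[m]}$.  The \emph{Leray number}
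$\ell(G)$ is the largest $j$ such that $\bt_{j-1}(\Delta_D)\ne0$ for
some~$D$.  It is at most the size of a largest clique, and it is at least
$2$ if $G$ is not chordal.  The boundary of a simplex with three or more
vertices is not a clique complex, so
\begin{equation}\label{eq:flag}
  \bt_i(\Delta_D)=0\qquad\text{if }\#D\ge3\text{ and }i\ge\#D-2.
\end{equation}

\section{Linear Spaces Associated to Supports and Graphs}

Once the support is fixed, our conditions become linear in $\log p$.  Let
$V=\rr^\Omega$, and let $V_A\subseteq V$ consist of the functions that
depend only on $x_A$.  Put
\[
  \calf=\sum_{C\in\calc(G)}V_C
  \quad\subseteq\quad
  \calm=\bigcap_{i\neq j,\ ij\notin E}
  \bigl(V_{[m]\setminus i}+V_{[m]\setminus j}\bigr).
\]
The \emph{defect} of $\Omega$ is $\delta(\Omega,G)=\dim\calm/\calf$.  It
is a pairwise version of the quotient of Markov cocycles by Gibbs
cocycles studied in \cite{CM,Chandgotia}.

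\begin{defn}
  Let $A,B\subseteq[m]$ be disjoint.  We say that $\Omega$ \emph{splits}
  $(A,B)$ if $x_{A^c}\in\Omega_{A^c}$ and $x_{B^c}\in\Omega_{B^c}$ imply
  $x\in\Omega$.  It is \emph{globally compatible} with $G$ if it splits
  all pairs that do not touch, and \emph{pairwise compatible} if it
  splits all such pairs of one-element sets.
\end{defn}

\begin{lemma}\label{lem:linear}
  Let $p$ have support $\Omega$ and let $f=\log p|_\Omega$.
  \begin{enumerate}
  \item $X_A\ind X_B\mid X_{(A\cup B)^c}$ if and only if $\Omega$ splits
    $(A,B)$ and $f\in V_{A^c}+V_{B^c}$.
  \item $p$ factors if and only if $\Omega$ is feasible and $f\in\calf$.
  \item If $p$ is a limit of factoring distributions, then $f\in\calf$,
    and some function of the form $\sum_{C\in\calc(G)}g_C(x_C)$ is zero
    on $\Omega$ and positive on $\calx\setminus\Omega$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Fix the coordinates outside $A\cup B$.  A nonnegative matrix has
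  rank at most one exactly when its support is a product set on which its
  logarithm is a row function plus a column function.

  (2) If $p$ factors, each $a_C$ is positive on $\Omega_C$.  Hence $p>0$
  on $\widehat\Omega$ and $f\in\calf$.  Conversely, exponentiate a
  decomposition of $f$ and set $a_C=0$ outside $\Omega_C$.

  (3) The approximating distributions are eventually positive on
  $\Omega$, and their logarithms lie in the closed set $\calf$.  The
  second claim says that $\Omega$ is facial, which is
  \cite[Lemma~A.2]{GMS}.
\end{proof}

So the compatible sets are the supports of Markov distributions, and
feasible sets are globally compatible.  The Hammersley-Clifford theorem
holds on a pairwise compatible set $\Omega$ if and only if $\Omega$ is
feasible and $\delta(\Omega,G)=0$.  The condition $f\in\calf$ alone says
that $p$ arises from a positive factoring distribution by conditioning on
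$\Omega$; compare \cite{GL}.

\begin{ex}\label{ex:running}
  Let $G$ be the four-cycle with edges $12,23,34,14$, and let
  $\Omega=\{x\in\{0,1\}^4 : x_1=x_2\}$.  This feasible lattice is the
  counterexample in \cite[Example~6.5]{KS}.  Here $\calm=V$ has dimension
  $8$, while $\calf$ is spanned by the squarefree monomials in
  $x_1,x_3,x_4$ other than $x_1x_3x_4$.  The defect is $1$.
\end{ex}

The next lemma is a form of the known fact that connected supports have
the intersection property of conditional independence \cite{Peters}.

\begin{lemma}\label{lem:connected}
  If $\Omega$ satisfies $\Ser{2}$, then every pairwise Markov
  distribution with support $\Omega$ is globally Markov.
\end{lemma}

\begin{proof}
  Suppose that $A$ and $B$ do not touch, and fix the coordinates outside
  $A\cup B$.  Join two points $y,z$ of this slice by a path in the slice.
  By pairwise compatibility, a step in $B$ followed by a step in $A$ can
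  be taken in the opposite order.  Moving all steps in $A$ to the front
  shows that $(z_A,y_B)$ lies in the slice.  So the slice is a product of
  two connected sets.  The identity $p(a,b)p(a',b')=p(a,b')p(a',b)$ holds
  when $a,a'$ differ in one coordinate and $b,b'$ differ in one
  coordinate.  Multiplying along paths in the two factors gives it in
  general.
\end{proof}

\section{Compatibility and Feasibility}

In this section we show that for lattices the Markov property already
forces feasibility.  The natural binary case is
\cite[Proposition~4.1 and Lemma~5.4]{KS}.

\begin{thm}\label{thm:feasible}
  \leavevmode
  \begin{enumerate}
  \item Every globally compatible lattice is feasible.
  \item Every pairwise compatible natural local lattice is feasible.
  \end{enumerate}
\end{thm}

Both parts rest on one lemma.  Note that if $\Omega$ is a semilattice,
then so is $\widehat\Omega$.  We write $\rho_i$ for $\rho_{\{i\}}$.

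\begin{lemma}\label{lem:below}
  Let $\Omega$ be a globally compatible local lattice.  Then
  $\rho_C(x)\le x$ for all $x\in\widehat\Omega$ and all cliques $C$.
\end{lemma}

\begin{proof}
  We first treat one-element cliques.  If the claim fails, choose
  $x\in\widehat\Omega$ and $i$ with $z=\rho_i(x)\not\le x$ such that $z$
  is minimal.  Replacing $x$ by $x\wedge z$ does not change $x_i$, so we
  may assume that $x<z$.  Let
  \[
    B=\{k : \rho_k(x)=z\},\qquad D=\{k : x_k\ne z_k\}.
  \]
  Suppose that $k\in B$, and that $k'$ is equal or adjacent to $k$.  Some
  $w\in\Omega$ agrees with $x$ on $\{k,k'\}$, and then $w\ge z$.  Hence
  $x_{k'}\ge z_{k'}$ and $k'\notin D$.  Thus $B$ and $D$ do not touch.
  Since $D$ is nonempty, so is $B^c$.

  For $k\notin B$ we have $\rho_k(x)<z$ by Lemma~\ref{lem:rho}, and so
  $\rho_k(x)\le x$ by minimality.  The join of these elements lies in
  $\Omega$, because they are bounded by $z$, and it agrees with $x$
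  outside~$B$.  The point $z$ agrees with $x$ outside $D$.  Since
  $\Omega$ splits $(B,D)$, we get $x\in\Omega$.  But then
  $z=\rho_i(x)\le x$, a contradiction.

  For a nonempty clique $C$, the elements $\rho_i(x)$ with $i\in C$ are
  bounded by $\rho_C(x)$.  Their join lies in $\Omega$, is below $x$, and
  agrees with $x$ on $C$.  So $\rho_C(x)\le x$.  Finally,
  $\rho_\emptyset(x)\le\rho_1(x)\le x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
  (1) If $x\in\widehat\Omega$, then Lemma~\ref{lem:below} gives
  $x=\bigvee_i\rho_i(x)\in\Omega$.

  (2) Proposition~\ref{prop:CM} and Lemma~\ref{lem:connected}, applied to
  the uniform distribution, show that $\Omega$ is globally compatible.
  Suppose that $x$ is a minimal element of
  $\widehat\Omega\setminus\Omega$, and let $Y=\{y\in\Omega : y\le x\}$.
  By Lemma~\ref{lem:below}, $Y$ contains $\rho_C(x)$ for every clique
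  $C$.

  Let $y$ be maximal in $Y$.  Since $y\ne x$, some $\rho_i(x)$ is not
  below $y$.  Choose $w\in Y$ minimal with $w\not\le y$.  Then $w$ covers
  an element that is below $y$.  By naturality, $y\vee w$ differs from
  $y$ in exactly one coordinate.  For each clique $C$ the point
  \[
    \bigl(y\wedge\rho_C(x)\bigr)\vee\bigl(w\wedge\rho_C(x)\bigr)\in\Omega
  \]
  agrees with $y\vee w$ on $C$, so $y\vee w\in\widehat\Omega$.  The
  maximality of $y$ gives $y\vee w\notin\Omega$, and the minimality of
  $x$ gives $y\vee w=x$.

  Thus each maximal $y\in Y$ differs from $x$ in a single coordinate
  $i(y)$.  These coordinates form a clique $C$, since otherwise pairwise
  compatibility would put $x$ in $\Omega$.  Now $\rho_C(x)$ lies below
  some maximal $y\in Y$.  This forces $y_{i(y)}=x_{i(y)}$, a
  contradiction.
\end{proof}

The assumption on joins cannot be dropped from part (2).

\begin{ex}\label{ex:prism}
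  Identify $\{0,1\}^6$ with the subsets of $[6]$.  Let $G$ be the prism
  with triangles $235$ and $146$ and further edges $12$, $34$, $56$.  Let
  $\Omega'$ consist of the sets that are closed under the rules
  \[
    1\Rightarrow2,\qquad \{2,5\}\Rightarrow3,\qquad
    3\Rightarrow4,\qquad \{4,6\}\Rightarrow1,
  \]
  and let $\Omega$ be $\Omega'$ with the set $56$ removed.  Then $\Omega$
  consists of the nine unions of one of $\emptyset,2,12$ with one of
  $\emptyset,4,34$, together with
  \[
    5,\ 45,\ 345,\ 2345,\ 12345,\qquad
    6,\ 26,\ 126,\ 1246,\ 12346,\qquad 123456.
  \]
  It is closed under intersection, since $\Omega'$ is and only one member
  of $\Omega$ contains $56$.  Every member other than $[6]$ can be
  enlarged by one element.  If $z\lessdot y$, intersecting a chain of
  such enlargements from $z$ to $[6]$ with $y$ shows that
  $\#(y\setminus z)=1$.  So $\Omega$ is a natural semilattice, and hence
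  Cohen-Macaulay.

  Each rule involves only a clique, so $\Omega'$ is pairwise compatible.
  The only members of $\Omega$ that differ from $56$ in one coordinate
  are $5$ and $6$, and these two vertices are adjacent.  So $\Omega$ is
  pairwise compatible as well, and its uniform distribution is globally
  Markov.  However, the set $56$ agrees with $123456$ on the clique
  $\{5,6\}$, and with $5$ or $6$ on every other clique.  Thus $\Omega$ is
  not feasible.
\end{ex}

\section{The Hammersley-Clifford Theorem for Lattice Supports}

Let $p$ be a distribution whose support $\Omega$ is a semilattice.  By
M\"obius inversion there are unique numbers $c_y>0$ with
\[
  p(x)=\prod_{y\in\Omega,\ y\le x}c_y\qquad\text{for }x\in\Omega.
\]
For lattices, these numbers decide whether $p$ factors.

\begin{thm}\label{thm:lattice}
  Let $\Omega$ be a lattice.
  \begin{enumerate}
  \item A distribution with support $\Omega$ factors if and only if it is
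    globally Markov and every $y$ with $c_y\ne1$ is generated by a
    clique.
  \item Suppose that $\Omega$ is globally compatible.  All globally
    Markov distributions with support $\Omega$ factor if and only if
    every $y$ for which the members of $\cald(y)$ pairwise touch is
    generated by a clique.
  \item Suppose that $\Omega$ is pairwise compatible.  The
    Hammersley-Clifford theorem holds on $\Omega$ if and only if $\Omega$
    is globally compatible and every $y$ for which $\ext(y)$ is a clique
    is generated by a clique.
  \item A limit of factoring distributions that has support $\Omega$
    factors.
  \end{enumerate}
\end{thm}

\begin{thm}\label{thm:natural}
  A pairwise Markov distribution whose support is a natural local lattice
  factors.
\end{thm}

Theorem~\ref{thm:natural} contains \cite[Theorem~6.1]{KS}, and part (4)
of Theorem~\ref{thm:lattice} removes naturality from
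\cite[Theorem~5.5]{KS}.  To prove them we exhibit one basis that is
adapted to all the spaces $V_A$.  The idea goes back to the M\"obius
inversion proof of the classical theorem \cite{Grimmett}, and is close to
the triangularity argument of \cite[Lemmas~6.2 and~6.3]{KS}.  For
$y\in\Omega$ let $\zeta_y\in V$ be the indicator function of
$\{x : x\ge y\}$.  These functions form a basis of $V$, and
$\log p=\sum_y(\log c_y)\zeta_y$ on $\Omega$.

\begin{lemma}\label{lem:basis}
  Let $\Omega$ be a semilattice.  Each of the following spaces is spanned
  by the $\zeta_y$ with the stated property.
  \begin{enumerate}
  \item $V_A$: the set $A$ generates $y$.
  \item $\calf$: some clique generates $y$.
  \item $\bigcap(V_{A^c}+V_{B^c})$, taken over all $A,B$ that do not
    touch: the members of $\cald(y)$ pairwise touch.
  \item $\calm$: the set $\ext(y)$ is a clique.
  \end{enumerate}
\end{lemma}

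\begin{proof}
  By Lemma~\ref{lem:rho}, if $A$ generates $y$, then $\zeta_y$ is the
  indicator function of $x_A\ge y_A$ and lies in $V_A$.  Moreover,
  $y\mapsto y_A$ is a bijection from the elements generated by $A$ to
  $\Omega_A$.  Since $\dim V_A=\#\Omega_A$, this proves (1).  The other
  spaces are obtained from the $V_A$ by sums and intersections, so they
  too are spanned by subsets of the basis.  This gives (2).  For (3) and
  (4), observe that $\zeta_y\notin V_{A^c}+V_{B^c}$ exactly when each of
  $A$ and $B$ contains a member of $\cald(y)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lattice} and~\ref{thm:natural}]
  By Theorem~\ref{thm:feasible}, a lattice is feasible if and only if it
  is globally compatible.  In that case Lemma~\ref{lem:linear} says that
  the factoring, globally Markov, and pairwise Markov distributions with
  support $\Omega$ are those for which $\log p$ lies in the space (2),
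  (3), and (4) of Lemma~\ref{lem:basis}, respectively.  All three spaces
  contain the constants, so normalization imposes no condition.
  Comparing their bases proves parts (1)--(3) of
  Theorem~\ref{thm:lattice}.  In part (4) the limit is globally Markov,
  so $\Omega$ is feasible, and $\log p\in\calf$ by
  Lemma~\ref{lem:linear}~(3).

  In Theorem~\ref{thm:natural} the support is feasible by
  Theorem~\ref{thm:feasible}~(2).  Each $y$ is generated by $\ext(y)$, so
  $\calm=\calf$ by Lemma~\ref{lem:basis}.
\end{proof}

\begin{rmk}
  A distribution on a product of chains is totally positive
  ($\mathrm{MTP}_2$) if $p(x)p(y)\le p(x\wedge y)p(x\vee y)$ for all
  $x,y$; see \cite{Fallat}.  Its support is a lattice, so
  Theorem~\ref{thm:lattice} applies.  By Example~\ref{ex:natural}~(1),
  every pairwise Markov $\mathrm{MTP}_2$ distribution with finite
  connected support factors.
\end{rmk}

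For binary variables the criteria can be read off from a poset.  Let
$L\subseteq2^{[m]}$ be a lattice that contains $\emptyset$ and $[m]$,
which we can arrange by deleting constant variables.  Partition $[m]$
into \emph{blocks} of coordinates that are equal throughout $L$.  By
Birkhoff's theorem the blocks form a poset, and $L$ consists of the
unions of its order ideals.  The lattice is natural when all blocks have
one element.

\begin{cor}\label{cor:binary}
  Let $L$ be as above.
  \begin{enumerate}
  \item $L$ is globally compatible if and only if every block induces a
    connected subgraph of $G$ and any two blocks in a cover relation
    touch.
  \item In that case, all globally Markov distributions with support $L$
    factor if and only if, for every antichain of pairwise touching
    blocks, some clique meets all of its blocks.  All pairwise Markov ones
    factor if and only if such a clique exists for every antichain whose
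    one-element blocks form a clique.
  \item For $m\ge3$, the Hammersley-Clifford theorem holds on $L$ for
    every graph if and only if $L$ is natural.
  \end{enumerate}
\end{cor}

\begin{proof}
  (1) Under the stated conditions, $L$ is cut out by equations $x_i=x_j$
  and inequalities $x_i\le x_j$ along edges, so it is feasible.  If they
  fail, there are nonempty sets $A,B$ that do not touch and such that
  either $A\cup B$ is a block, or $A$ is a block that covers the block
  $B$.  Let $y$ be the smallest member of $L$ that contains $A$.  Then $y$
  and $y\setminus(A\cup B)$ lie in $L$ but $y\setminus B$ does not.  So
  $L$ does not split $(A,B)$.

  (2) The family $\cald(y)$ is the antichain of maximal blocks of $y$,
  and every antichain arises in this way.  Apply
  Theorem~\ref{thm:lattice}.

  (3) Natural lattices are covered by Theorem~\ref{thm:natural}.  Suppose
  that $D$ is a block with $\#D\ge2$.  Let $G$ be the disjoint union of
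  the complete graphs on $D$ and $D^c$ if $D\ne[m]$, and the edgeless
  graph if $D=[m]$.  Each nonedge has an endpoint whose value on $L$ is
  determined by the coordinates outside that nonedge.  So all
  distributions with support $L$ are pairwise Markov.  Since $G$ is
  disconnected, those close to the uniform distribution on
  $\{\emptyset,[m]\}$ do not factor.
\end{proof}

\begin{ex}
  In Example~\ref{ex:running} the blocks are $12$, $3$, and $4$.  They
  form an antichain and pairwise touch, but no edge of the four-cycle
  meets all three.  This antichain accounts for the defect.
\end{ex}

\section{The Hammersley-Clifford Theorem for Arbitrary Supports}

We now drop the order on the states.  Natural lattices are Cohen-Macaulay
by Proposition~\ref{prop:CM}, and the next theorem shows that a part of
this property is all that the linear half of the problem requires.

\begin{thm}\label{thm:main}
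  Let $p$ be a pairwise Markov distribution with support $\Omega$, and
  let $\ell=\ell(G)$.
  \begin{enumerate}
  \item If $\Omega$ satisfies $\Ser{\ell+2}$, then $p$ is a positive
    factoring distribution conditioned on $\Omega$.  In particular, $p$
    factors if and only if $\Omega$ is feasible.
  \item If $\Omega$ satisfies $\Ser{\ell+1}$ and $p$ is a limit of
    factoring distributions, then $p$ factors.
  \end{enumerate}
\end{thm}

Part (1) follows from an estimate that is valid for every support of a
pairwise Markov distribution.

\begin{thm}\label{thm:betti}
  Let $m\ge3$ and let $\Omega$ be pairwise compatible with $G$.  Then
  \begin{equation}\label{eq:betti}
    \delta(\Omega,G)\ \le\
    \sum_{\substack{D\subseteq[m]\\ \#D\ge3}}\
    \sum_{y\in\Omega_{D^c}}\ \sum_j\bt_{j-1}(\Delta_D)\,\bt_j(K^y).
  \end{equation}
  If $G$ is the four-cycle, or if the links of all nonempty faces of $K$
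  are Cohen-Macaulay, then
  \begin{equation}\label{eq:exact}
    \delta(\Omega,G)=\sum_j\bt_{j-1}(\Delta)\,\bt_j(K).
  \end{equation}
\end{thm}

For the proof we identify $\calm/\calf$ with a homology group of a
Koszul-type complex.  Cohomological treatments of the spaces $V_A$ for
full support appear in \cite{BPSV}.  Let $W$ be the chain complex with
basis $\lee$ in degree $1$, $\la,\lb,\lc$ in degree $0$, and $\lo$ in
degree $-1$, and with differential
\[
  d\lee=\la-\lc,\qquad d\la=d\lb=d\lc=\lo.
\]
The words $w$ of length $m$ in these five letters form a basis of the
complex $W^{\otimes m}$.  Put
\[
  A(w)=\{i : w_i\in\{\lb,\lc,\lo\}\},\quad
  B(w)=\{i : w_i=\lb\},\quad
  C(w)=\{i : w_i\in\{\lc,\lee\}\}.
\]
The differential can only enlarge $A(w)$, and it can only shrink $B(w)$
and $C(w)$.  Therefore
\[
  T=\bigoplus_{w\,:\,C(w)\in\calc(G)}V_{A(w)}\otimes w
\]
is a subcomplex of $V\otimes W^{\otimes m}$, and it is filtered by
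$\#B(w)$.  The associated graded complex is the direct sum of
\emph{layers} $T^D$, for $D\subseteq[m]$, where $T^D$ collects the words
with $B(w)=D^c$.  Let $U\subseteq T$ be the subcomplex with
$\#B(w)\le m-3$, and let $Q=T/U$.  Taking the coefficient of the word
$\lb\cdots\lb$ defines a chain map $\tau$ from $T$, or from $Q$, to $V$
placed in degree~$0$.

\begin{lemma}\label{lem:layers}
  For all $D$ and $n$,
  \[
    \dim H_n(T^D)=\sum_{y\in\Omega_{D^c}}\sum_j
    \bt_{j+n}(\Delta_D)\,\bt_j(K^y).
  \]
\end{lemma}

\begin{proof}
  A word in $T^D$ is the same as a clique $C=C(w)\subseteq D$ together
  with an arbitrary set $A'=A(w)\cap D$.  Its degree is $\#C-\#A'$.  The
  span of $\lee,\la,\lc,\lo$ is a tensor product of two two-term
  complexes.  The differential of the first removes a position from $C$,
  and that of the second adds it to $A'$.  Regroup the tensor factors
  with the usual sign rule.  Then $T^D$ becomes the tensor product of the
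  augmented chain complex of $\Delta_D$ with the complex
  $\bigoplus_{A'\subseteq D}V_{D^c\cup A'}$, whose differential is the
  alternating sum of the inclusions.  An element of $V_{D^c\cup A'}$ is a
  function on $\Omega_{D^c\cup A'}$.  Sorting its arguments by their
  restriction $y$ to $D^c$ identifies the second complex with the direct
  sum of the augmented cochain complexes of the links $K^y$.  The
  K\"unneth formula finishes the proof.
\end{proof}

For $f\in V_C$ we write $[f]_C$ for the copy of $f$ in the summand $C$ of
$\bigoplus_{C\in\calc(G)}V_C$.

\begin{lemma}\label{lem:T}
  We have $H_{-1}(T)=0$ and
  \[
    H_0(T)\cong\Bigl(\bigoplus_{C\in\calc(G)}V_C\Bigr)\Big/
    \bigl\langle\,[f]_{C\setminus i}-[f]_C :
    i\in C,\ f\in V_{C\setminus i}\,\bigr\rangle.
  \]
  Under this isomorphism $\tau$ sends $[f]_C$ to $(-1)^mf$.  In
  particular, $\tau(H_0(T))=\calf$.
\end{lemma}

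\begin{proof}
  Let $\varphi\colon W\to W$ send $\la$ to $\la-\lb$ and $\lc$ to
  $\lc-\lb$, and fix the other letters.  Replacing $\la$ or $\lc$ by
  $\lb$ neither shrinks $A(w)$ nor enlarges $C(w)$.  So
  $\Phi=1\otimes\varphi^{\otimes m}$ maps $T$ injectively, hence
  bijectively, to itself.  The differential $d'=\Phi^{-1}d\,\Phi$ is
  induced by
  \[
    d'\lee=\la-\lc,\qquad d'\lb=\lo,\qquad d'\la=d'\lc=0.
  \]
  The complex $(T,d')$ is a direct sum indexed by the set of positions
  that carry $\lb$ or $\lo$.  The sets $A(w)$ and $C(w)$ do not
  distinguish between these two letters.  So a summand with at least one
  such position has the acyclic complex $\lb\mapsto\lo$ as a tensor
  factor.

  The remaining summand involves only $\lee,\la,\lc$, and it vanishes in
  negative degrees.  Its words of degree $0$ have $A(w)=C(w)$, and they
  contribute $\bigoplus_CV_C$.  A word of degree $1$ has a single $\lee$,
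  say in position $i$, and $A(w)=C(w)\setminus i$.  These words give the
  stated relations.  Finally, for a word $w$ in $\la$ and $\lc$, the
  coefficient of $\lb\cdots\lb$ in $\Phi(f\otimes w)$ is $(-1)^mf$.
\end{proof}

\begin{lemma}\label{lem:Q}
  If $\Omega$ is pairwise compatible, then $\tau$ maps $H_0(Q)$
  isomorphically onto $\calm$.
\end{lemma}

\begin{proof}
  The kernel of $\tau\colon Q\to V$ has the layers $T^D$ with
  $\#D\in\{1,2\}$.  If $D$ is a clique, then $T^D$ is acyclic by
  Lemma~\ref{lem:layers}.  If $D$ is a nonedge, then
  $\dim H_0(T^D)=\sum_y\bt_0(K^y)$.  This is zero, because pairwise
  compatibility makes each $K^y$ a complete bipartite graph.  Hence $\tau$
  is injective on $H_0(Q)$.

  Let $\overline Q\supseteq Q$ be the complex that is built in the same
  way from $\Omega$ and the complete graph.  All of its layers with
  $D\ne\emptyset$ are acyclic, so $\tau\colon H_0(\overline Q)\to V$ is an
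  isomorphism.  The preimage of $f$ is represented by the cycle
  $f\otimes(\lb-\lc)^{\otimes m}$.  The quotient $\overline Q/Q$ is a
  direct sum over the nonedges $ij$.  The summand for $ij$ consists of
  the words with $\lc$ or $\lee$ in positions $i,j$ and $\lb$ elsewhere.
  Its zeroth homology is $V/(V_{[m]\setminus i}+V_{[m]\setminus j})$, and
  the cycle above maps to the class of $f$.  The exact sequence
  $H_0(Q)\to H_0(\overline Q)\to H_0(\overline Q/Q)$ now shows that the
  image of $H_0(Q)$ in $V$ is $\calm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
  Consider the exact sequence
  \begin{equation}\label{eq:les}
    H_0(U)\to H_0(T)\to H_0(Q)\to H_{-1}(U)\to H_{-1}(T)=0.
  \end{equation}
  By Lemmas~\ref{lem:T} and~\ref{lem:Q}, it yields
  \begin{equation}\label{eq:iso}
    \calm/\calf\cong H_{-1}(U).
  \end{equation}
  The complex $U$ is filtered with layers $T^D$ for $\#D\ge3$.  Hence
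  $\dim H_{-1}(U)\le\sum_{\#D\ge3}\dim H_{-1}(T^D)$, which is
  \eqref{eq:betti} by Lemma~\ref{lem:layers}.

  In the two special cases we claim that $H_0(T^D)=H_{-1}(T^D)=0$
  whenever $3\le\#D<m$.  For the four-cycle, $\Delta_D$ is a path and has
  no reduced homology.  If $K^y$ is Cohen-Macaulay, only $j=\#D-1$
  contributes in Lemma~\ref{lem:layers}, and \eqref{eq:flag} applies.  The
  layer $T^{[m]}$ is a subcomplex of $U$, and by the claim $U/T^{[m]}$
  has no homology in degrees $0$ and $-1$.  So
  $H_{-1}(U)\cong H_{-1}(T^{[m]})$, which proves \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $m\le2$, then $U=0$ and there is no homology to check.  In general,
  let $\#D\ge3$.

  (1) If $\bt_{j-1}(\Delta_D)\ne0$, then $j\le\ell$, and $j\le\#D-2$ by
  \eqref{eq:flag}.  For such $j$, condition $\Ser{\ell+2}$ gives
  $\bt_j(K^y)=0$ for all $y\in\Omega_{D^c}$.  So $H_{-1}(U)=0$ and
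  $\calm=\calf$ by \eqref{eq:iso}.  Now apply Lemma~\ref{lem:linear}.

  (2) In the same way, $\Ser{\ell+1}$ gives $H_0(T^D)=0$, and so
  $H_0(U)=0$.  By \eqref{eq:les} and Lemma~\ref{lem:Q}, the map $\tau$ is
  injective on $H_0(T)$.  Let $g=\sum_Cg_C$ be the function from
  Lemma~\ref{lem:linear}~(3).  It vanishes on $\Omega$, so
  $\sum_C[g_C|_\Omega]_C$ is a linear combination of the relations in
  Lemma~\ref{lem:T}.  For $x\in\widehat\Omega$, the functional
  $[f]_C\mapsto f(x_C)$ is well defined and kills these relations.  Hence
  $g(x)=0$, and so $x\in\Omega$.  Thus $\Omega$ is feasible.  Since
  $\log p\in\calf$, the distribution factors.
\end{proof}

For the four-cycle we obtain a description of all good supports, for
arbitrary finite state spaces.

\begin{cor}
  Let $G$ be the four-cycle and let $\Omega$ be pairwise compatible.  The
  Hammersley-Clifford theorem holds on $\Omega$ if and only if $\Omega$
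  is feasible and $H_2(K(\Omega);\rr)=0$.
\end{cor}

\begin{ex}
  The support complex in Example~\ref{ex:running} is the double
  suspension of two disjoint edges.  It is homotopy equivalent to a
  $2$-sphere, which again gives defect $1$.  The same support shows that
  \eqref{eq:betti} can be strict.  If $G$ has only the edge $12$, then
  $\dim\calm=6$ and $\dim\calf=4$, while $D=123$ and $D=124$ each
  contribute $2$ to the bound.  So for general supports and graphs the
  exact answer \eqref{eq:iso} does not reduce to this sum of Betti
  numbers.
\end{ex}

\section{Sharpness of Serre's Condition}

If $G$ is chordal, then $\Ser{2}$ already implies the Hammersley-Clifford
theorem, by Lemma~\ref{lem:connected} and Theorem~\ref{thm:classical}.
For every other graph, the index in Theorem~\ref{thm:main}~(1) cannot be
lowered.

\begin{thm}\label{thm:sharp}
  Let $G$ be a nonchordal graph and let $\ell=\ell(G)$.  There are finite
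  state spaces and a globally Markov distribution whose support is
  feasible and satisfies $\Ser{\ell+1}$, but which neither factors nor is
  a limit of factoring distributions.
\end{thm}

The support will consist of slowly varying maps from $G$ to a
discretized flat manifold whose first nonzero reduced Betti number is in
degree $\ell$.  The idea is borrowed from the Wess-Zumino term in physics
\cite{Witten}, which also pairs a cycle in the source with a cohomology
class of the target in one degree higher.  The manifold comes from a
variant of the Hantzsche-Wendt groups \cite{Szczepanski}.  Distances in
$\zz^n$ are taken in the maximum norm.

\begin{lemma}\label{lem:group}
  Let $\ell\ge2$, $N\ge1$, and $n=3\ell+1$.  There is a group $\pi$ of
  isometries of $\zz^n$ with finitely many orbits such that
  \begin{enumerate}
  \item every element other than the identity moves every point by at
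    least $N$;
  \item $H_j(\pi;\rr)=0$ for $0<j<\ell$, and $H_\ell(\pi;\rr)\ne0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Gamma\subseteq(\zz/2)^n$ be defined by
  $s_1+\dots+s_\ell=0$ and $s_{\ell+1}+\dots+s_n=0$.  It does not contain
  the all-ones vector, since $n-\ell$ is odd.  Let $\pi$ consist of the
  maps
  \[
    (u_k)_k\mapsto\bigl((-1)^{s_k}u_k+Nt_k\bigr)_k,\qquad
    s\in\Gamma,\quad t\in\zz^n,\quad t_k\equiv s_{k+1}\pmod 2,
  \]
  with indices taken modulo $n$.  This is a group.  The elements with
  $s=0$ are the translations by $(2N\zz)^n$, and they form a normal
  subgroup with quotient $\Gamma$.  If $s\ne0$, there is a $k$ with
  $s_k=0$ and $s_{k+1}=1$, and then coordinate $k$ is shifted by an odd
  multiple of $N$.  This proves (1).

  By transfer \cite[Chapter~III]{Brown}, $H_j(\pi;\rr)$ is isomorphic to
  the space of $\Gamma$-invariants in $\bigwedge^j\rr^n$, where $\Gamma$
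  acts by sign changes.  The basis vector indexed by $I\subseteq[n]$ is
  invariant exactly when $\sum_{k\in I}s_k=0$ for all $s\in\Gamma$.  This
  means that $I$ is $\emptyset$, $[\ell]$, $[n]\setminus[\ell]$, or
  $[n]$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:cover}
  Let $G$ be connected, and let
  \[
    \widetilde\Omega=\{x\in(\zz^n)^m : \|x_i-x_j\|_\infty\le1
    \text{ for all }ij\in E\},\qquad
    \widetilde K=K(\widetilde\Omega).
  \]
  Then $\widetilde K$ has no reduced real homology in degrees below
  $m-1$, and the links of its nonempty faces are finite Cohen-Macaulay
  complexes.
\end{lemma}

\begin{proof}
  Restrict all entries $x_{ik}$ to $[-R,R]$.  The resulting set is closed
  under entrywise minimum and maximum, so it is a lattice, with state
  spaces $\{-R,\dots,R\}^n$.  We check that it is natural.  Given $z<y$,
  choose an entry with $z_{ik}<y_{ik}$ and $y_{ik}$ as large as possible,
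  and lower $y_{ik}$ by one.  This could violate a constraint only if
  $y_{jk}=y_{ik}+1$ for a neighbor $j$ of $i$.  But then
  $z_{jk}\le z_{ik}+1<y_{jk}$, against the choice of the entry.  So we
  obtain a point $y'$ of the lattice with $z\le y'<y$ that differs from
  $y$ in one coordinate.

  By Proposition~\ref{prop:CM}, $\widetilde K$ is an increasing union of
  Cohen-Macaulay complexes of dimension $m-1$.  This gives the first
  claim.  Since $G$ is connected, the link of a nonempty face coincides
  with its link in one of these complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  We have $\ell\ge2$, so there is a connected induced subgraph, with
  vertex set $D$, such that $\bt_{\ell-1}(\Delta_D)\ne0$.  Make the
  variables outside $D$ constant.  This does not affect feasibility, the
  Markov properties, or the space $\calf$, and every new link is an old
  link or a cone.  So we may assume that $D=[m]$.  Then $\ell\le m-2$ by
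  \eqref{eq:flag}.

  Take $\pi$ from Lemma~\ref{lem:group} with $N=2m$.  Let
  $\calx_i=\zz^n/\pi$ for all $i$, and let $\Omega\subseteq\calx$ be the
  image of $\widetilde\Omega$.  We claim that $\Omega$ is feasible.  Let
  $\bar x\in\widehat\Omega$.  For each edge $ij$, every lift of
  $\bar x_i$ is within distance $1$ of some lift of $\bar x_j$.  Lift
  $\bar x$ in this way along a spanning tree, obtaining
  $x\in(\zz^n)^m$ whose coordinates are within distance $m-1$ of each
  other.  For any other edge $ij$, a lift of $\bar x_j$ within distance
  $1$ of $x_i$ is within distance $m$ of $x_j$, and so it equals $x_j$.
  Hence $x\in\widetilde\Omega$ and $\bar x\in\Omega$.

  The group $\pi$ acts freely on the nonempty faces of $\widetilde K$.
  Two faces that share a vertex and have the same image in
  $K=K(\Omega)$ are equal, because their corresponding vertices are
  within distance $2(m-1)<N$.  Therefore $K=\widetilde K/\pi$, and the
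  covering map $\widetilde K\to K$ is an isomorphism on links of nonempty
  faces.  These links are Cohen-Macaulay by Lemma~\ref{lem:cover}.  The
  Cartan-Leray spectral sequence \cite[Section~VII.7]{Brown}
  \[
    H_a\bigl(\pi;H_b(\widetilde K;\rr)\bigr)\Longrightarrow
    H_{a+b}(K;\rr)
  \]
  and Lemma~\ref{lem:cover} give $H_j(K;\rr)\cong H_j(\pi;\rr)$ for
  $j\le m-2$.  So $\bt_j(K)=0$ for $j<\ell$, and $\bt_\ell(K)\ne0$.  In
  particular, $\Omega$ satisfies $\Ser{\ell+1}$.

  Formula \eqref{eq:exact} now gives
  $\delta(\Omega,G)\ge\bt_{\ell-1}(\Delta)\,\bt_\ell(K)>0$.  Choose
  $f\in\calm\setminus\calf$, and let $p$ be proportional to $e^f$ on
  $\Omega$ and zero elsewhere.  Then $p$ is pairwise Markov, and hence
  globally Markov by Lemma~\ref{lem:connected}.  By
  Lemma~\ref{lem:linear}~(3), it is not a limit of factoring
  distributions.
\end{proof}

\begin{rmk}
  The state spaces in this construction are large.  We do not determine
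  the optimal index for a given graph when all variables are required to
  be binary.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BPSV}
D.~Bennequin, O.~Peltre, G.~Sergeant-Perthuis, and J.~P. Vigneaux,
\emph{Extra-fine sheaves and interaction decompositions},
arXiv:2009.12646 (2020).

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics,
Elsevier, 1995, pp.~1819--1872.

\bibitem{Brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics,
vol.~87, Springer, 1982.

\bibitem{Chandgotia}
N.~Chandgotia, \emph{Generalisation of the Hammersley-Clifford theorem on
bipartite graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017),
arXiv:1406.1849.

\bibitem{CM}
N.~Chandgotia and T.~Meyerovitch, \emph{Markov random fields, Markov
cocycles and the 3-colored chessboard}, Israel J. Math. \textbf{215}
(2016), arXiv:1305.0808.

\bibitem{Fallat}
S.~Fallat, S.~Lauritzen, K.~Sadeghi, C.~Uhler, N.~Wermuth, and
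P.~Zwiernik, \emph{Total positivity in Markov structures}, Ann. Statist.
\textbf{45} (2017), 1152--1184.

\bibitem{GL}
A.~Gandolfi and P.~Lenarda, \emph{A note on Gibbs and Markov random
fields with constraints and their moments}, Math. Mech. Complex Syst.
\textbf{4} (2016), no.~3--4.

\bibitem{GMS}
D.~Geiger, C.~Meek, and B.~Sturmfels, \emph{On the toric algebra of
graphical models}, Ann. Statist. \textbf{34} (2006), 1463--1492.

\bibitem{Grimmett}
G.~R. Grimmett, \emph{A theorem about random fields}, Bull. London Math.
Soc. \textbf{5} (1973), 81--84.

\bibitem{KS}
T.~Kahle and S.~Sullivant, \emph{Lattice supported distributions and
graphical models}, arXiv:2411.03139 (2024).

\bibitem{Lauritzen}
S.~L. Lauritzen, \emph{Graphical models}, Oxford University Press, 1996.

\bibitem{Moussouris}
J.~Moussouris, \emph{Gibbs and Markov random systems with constraints},
J. Statist. Phys. \textbf{10} (1974), 11--33.

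\bibitem{Peters}
J.~Peters, \emph{On the intersection property of conditional independence
and its application to causal discovery}, J. Causal Inference \textbf{3}
(2015), 97--108.

\bibitem{Szczepanski}
A.~Szczepa\'nski, \emph{Geometry of crystallographic groups}, World
Scientific, 2012.

\bibitem{Witten}
E.~Witten, \emph{Global aspects of current algebra}, Nuclear Phys. B
\textbf{223} (1983), 422--432.

\end{thebibliography}

\end{document}
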